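\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=23mm]{geometry}
\usepackage{hyperref}

\newcommand{\TS}{\textsf{TimSort}\xspace}
\newcommand{\ASS}{\textsf{adaptive ShiversSort}\xspace}
\newcommand{\ESS}{\textsf{eager ShiversSort}\xspace}
\newcommand{\DSS}{\textsf{deferred ShiversSort}\xspace}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\mc}{\mathsf{mc}}
\newcommand{\opt}{\mathsf{opt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Deferred Shivers Sort:\\ Optimal Merge Cost without Knowing the Array Length}
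\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a stable natural merge sort, \DSS, whose merge cost on an array of length $n$ and run-length entropy $\cH$ is at most $n(\cH+2)$. No stable merge policy has a smaller additive constant. Like \TS, the algorithm is $(4,3)$-aware in the sense of Buss and Knop; in particular, it does not use $n$. The best constant previously known for a $k$-aware algorithm was $24/5-\log_2 5\approx 2.478$, obtained by Jugé for \ASS. A $3$-aware variant of our algorithm has a constant below $2.087$.

We then determine how closely such algorithms can approach the optimal stable merge cost on every array. The best factor for $k$-aware algorithms is $1+\Theta(1/\log k)$, which closes an exponential gap left by Jugé. Unlimited memory does not change this order. With both unlimited memory and the value of $n$, the best factor is $1+\Theta(1/k)$.
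\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{natural} merge sort cuts its input into monotonic segments, called \emph{runs}, and merges them two at a time. The best-known example is Peters's \TS~\cite{Peters}, which finds the runs from left to right and keeps them on a stack. A short \emph{merge policy} looks at the top of that stack and decides whether to merge two neighbours or to fetch another run. Since only neighbours are merged, the sort is stable; all policies in this article are stable in this sense.

Policies are compared through their \emph{merge cost}, the total length of the runs that their merges produce. Let the array have length $n$ and runs of lengths $n_1,\ldots,n_\rho$, and put
\[\cH=\sum_{i=1}^\rho \frac{n_i}{n}\log\frac{n}{n_i},\]
where, as everywhere below, $\log$ is the binary logarithm. The merges form a binary tree, the \emph{merge tree}, and cost $\sum_i n_id_i$, where $d_i$ is the depth of the $i$th leaf. This is the length of an alphabetic code. The least possible cost, written $\opt$, thus lies between Shannon's bound $n\cH$ and the bound $n(\cH+2)$ of Gilbert and Moore~\cite{GM}.

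\paragraph{Context and related work}

The merge cost of \TS is at most $\frac32n\cH+\cO(n)$~\cite{AJNP}, and the factor $\frac32$ is tight~\cite{BK}. To study policies of the same kind, Buss and Knop~\cite{BK} introduced \emph{$(k,k')$-aware} algorithms, which see only the lengths of the top $k$ runs and merge only among the top $k'$. One says \emph{$k$-aware} when $k=k'$.

Munro and Wild~\cite{MW} reached the bound $n(\cH+2)$ with \textsf{PowerSort}, which uses $n$ and the positions of the runs. Jugé~\cite{Juge}, building on an algorithm of Shivers~\cite{Shivers}, gave the first $k$-aware policy of cost $n\cH+\cO(n)$. His \ASS is $3$-aware and costs at most $n(\cH+\Delta)$, where $\Delta=24/5-\log 5\approx2.478$. He showed that $\Delta$ is tight for this policy, and that a \textsf{length-adaptive} variant, which is told $n$, achieves the constant $2$. Later work has treated galloping merges~\cite{GJKY}, in-place implementations~\cite{GGS} and top-down merge sort~\cite{Wild}. To our knowledge, no $k$-aware policy was known to have a constant below $\Delta$; see Table~\ref{tab}.

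\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Algorithm & Information used & Upper bound on the merge cost\\
\hline
\TS & $(4,3)$-aware & $\frac32n\cH+\cO(n)$\\
\textsf{PowerSort} & needs $n$ & $n(\cH+2)$\\
\textsf{length-adaptive ShiversSort} & needs $n$ & $n(\cH+2)$\\
\ASS & $3$-aware & $n(\cH+2.478\ldots)$\\
\hline\hline
\ESS & $3$-aware & $n(\cH+2.086\ldots)$\\
\DSS & $(4,3)$-aware & $n(\cH+2)$\\
\hline
\end{tabular}
\caption{Some stable merge policies. The last two rows are proved here.}\label{tab}
\end{table}

An additive error of $2n$ is significant when $\cH$ is small. Following a question of Buss and Knop, Jugé therefore also studied \emph{$\varepsilon$-optimal} policies, whose cost is at most $(1+\varepsilon)\opt$ on every array. For $k$-aware policies, he placed the best $\varepsilon$ between $\Omega(1/(k\log k))$ and $\cO(1/\log k)$. For policies that merge among the top $k$ runs but remember everything and know $n$, his lower bound was $2^{-k-7}$.

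\paragraph{Contributions}

Our main result, Theorem~\ref{thm:main}, is that the optimal bound $n(\cH+2)$ can be met without knowing $n$. The policy \DSS reads the top three lengths, tests whether the stack holds a fourth run, and merges only among the top three. It is therefore $(4,3)$-aware. Neither the constant $2$ nor the merging window $3$ can be lowered.

We first analyse a simpler policy, \ESS, which is $3$-aware. Its exact additive constant is $2+\sigma$, where
\[\sigma=1-\log e+\log\log e\approx0.0861\]
is the constant in Gallager's bound for Huffman codes~\cite{Gallager}. We do not know whether the test for a fourth run can be avoided: the best constant for $3$-aware policies is only shown to lie in $[2,2+\sigma]$.

Finally, Theorem~\ref{thm:approx} closes both gaps concerning $\varepsilon$-optimality, up to constant factors. The best $\varepsilon$ is $\Theta(1/\log k)$ in the first model and $\Theta(1/k)$ in the second.

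\section{\textsf{Deferred ShiversSort} and related algorithms}\label{sec:algo}

We write the stack as $\cS=(R_1,\ldots,R_h)$, with $R_h$ on top. The length of a run is denoted by the corresponding lower-case letter, and $XY$ is the result of merging $X$ and $Y$. Runs of the input are called \emph{original}. As in~\cite{Juge}, the \emph{level} of a run of length $x$ is $\ell(x)=\lfloor\log x\rfloor$, and $\ell_i$ stands for $\ell(r_i)$.

\begin{definition}[\cite{BK,Juge}]
Consider a deterministic policy that, at each step, either pushes the next original run or merges two adjacent runs among the top $k'$. It is \emph{$(k,k')$-aware} if each step depends only on the lengths of the top $\min\{h,k\}$ runs and on whether a run remains to be pushed. It is \emph{$(\infty,k')$-aware} if the step may also depend on the whole past execution, and \emph{length-$(\infty,k')$-aware} if it may depend on $n$ as well.
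\end{definition}

The policy \DSS starts with an empty stack, repeatedly executes the first applicable rule below, and stops when there is none.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cll|}
\hline
\multicolumn{3}{|l|}{\textbf{Algorithm 1:} \DSS}\\
\hline
(B) & if $h=3$ and $\ell_1\le\ell_2\le\ell_3+1$: & merge $R_1$ and $R_2$\\
(L) & if $h\ge3$, $\ell_{h-1}\le\ell_h$ and $\ell_{h-2}<\ell_h$: & merge $R_{h-2}$ and $R_{h-1}$\\
(T) & if $h\ge3$ and $\ell_{h-1}\le\ell_h$: & merge $R_{h-1}$ and $R_h$\\
(P) & if some run has not been pushed: & push the next run\\
(F) & if $h\ge2$: & merge $R_{h-1}$ and $R_h$\\
\hline
\end{tabular}
\end{center}

The policy \ESS is obtained by deleting (B) and replacing $h\ge3$ with $h\ge2$ in (T).

For comparison, \ASS merges $R_{h-2}$ and $R_{h-1}$ whenever $\ell_{h-2}\le\max\{\ell_{h-1},\ell_h\}$. A short run lying between two runs of equal level is thus given to its left neighbour. The strict inequality in (L) gives it to its right neighbour, which has just been pushed and can be charged for it.

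The remaining weakness of \ESS is that it may merge everything it has read just before a very short last run arrives, and must then pay $n$ once more. This is why \DSS keeps the two bottom runs apart until a run of comparable length sits above them. Postponing merges at the bottom of the stack is an idea already present in Jugé's \textsf{$\kappa$-stack ShiversSort}~\cite{Juge}. Here, postponing a single merge is enough.

\section{Worst-case analysis of \DSS}\label{sec:analysis}

Section~\ref{sec:eager} treats \ESS. Section~\ref{sec:deferred} derives the main theorem by comparing the two policies.

\subsection{A first upper bound}\label{sec:eager}

\begin{theorem}\label{thm:eager}
The merge cost of \ESS is at most $n(\cH+2+\sigma)$.
\end{theorem}

Like the proof of the constant $\Delta$ in~\cite{Juge}, ours uses a potential involving the quantities $\ell(x)x$ and $2^{\ell(x)}$. For an integer $j$, let
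\[G_j(x)=(j+3)x-2^{j+1},\qquad\text{and let}\qquad G(x)=G_{\ell(x)}(x).\]

\begin{lemma}\label{lem:G}
For all $x,y\ge1$ and all integers $j$:
\begin{enumerate}
\item[(a)] $G_j(x)+(j+3)y=G_j(x+y)$ and $G_j(x)+G_j(y)+x+y=G_{j+1}(x+y)$;
\item[(b)] $G_j(x)\le G(x)$, and $G_i(x)\le G_j(x)$ whenever $i\le j\le\ell(x)$;
\item[(c)] $G(x)\le(\ell(x)+2)x$;
\item[(d)] $x\log x+x\le G(x)\le x\log x+(1+\sigma)x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a direct computation, (b) follows from $G_{j+1}(x)-G_j(x)=x-2^{j+1}$, and (c) from $x<2^{\ell(x)+1}$. For (d), write $x=2^{\ell(x)}u$ with $1\le u<2$. Then $G(x)-x\log x-x=x\gamma(u)$, where
\[\gamma(u)=2-2/u-\log u.\]
This function increases from $\gamma(1)=0$ to $\gamma(2\ln2)=\sigma$, and then decreases to $\gamma(2)=0$.
\end{proof}

A \emph{round} consists of a push and of the merges that follow it, until none of (B), (L) and (T) applies. The merges after the last round form the \emph{final phase}. A stack is \emph{regular} if $\ell_1>\cdots>\ell_h$, and its \emph{potential} is then $\Phi(\cS)=\sum_iG(r_i)$.

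We keep track of costs by giving \emph{values} to runs. At the start of a round or of the final phase, each run of a regular stack gets the value $v(R_i)=G(r_i)$. The run $Z$ pushed in a round gets $v(Z)=z\log z$, so that $v(Z)\le G(z)-z$. A merged run gets
\[v(XY)=v(X)+v(Y)+x+y.\]
Each merge therefore raises the total value of the stack by exactly its cost.

To \emph{fold} a sequence of runs is to merge its two rightmost runs repeatedly, until one run is left.

\begin{lemma}\label{lem:fold}
Let $Y$ be the result of folding a non-empty regular stack. Then
\[y<2^{\ell_1+2},\qquad v(Y)\le(\ell_1+3)y,\qquad v(Y)\le G(y)+r_1.\]
\end{lemma}

\begin{proof}
We have $y<\sum_i2^{\ell_i+1}<2^{\ell_1+2}$. The other two bounds are proved by induction on $h$, and hold for $h=1$ by Lemma~\ref{lem:G}(c). If $h\ge2$, the fold $C$ of $(R_2,\ldots,R_h)$ satisfies $v(C)\le(\ell_1+2)c$. Hence
\[v(Y)\le G(r_1)+r_1+(\ell_1+3)c.\]
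By Lemma~\ref{lem:G}, the right-hand side is at most $(\ell_1+3)y$, and it equals $G_{\ell_1}(y)+r_1\le G(y)+r_1$.
\end{proof}

Consider a round that starts from a regular stack $\cS$. We call the current stack \emph{settled} if there is an integer $i$ such that its top run $W$ satisfies
\[v(W)\le G_i(w)\qquad\text{and}\qquad w<2^{i+2},\]
and all its other runs are runs of $\cS$ of level at least $i$.

\begin{lemma}\label{lem:round}
Let a round of \ESS push a run $Z$ of level $j$ onto a regular stack $\cS$.
\begin{enumerate}
\item[(i)] If $\cS$ has runs of level less than $j$, the round first folds them into a run $Y$ by rule (L), and merges $Y$ with $Z$ by rule (T).
\item[(ii)] From then on, the stack is settled and only rule (T) is used.
\item[(iii)] The round ends with a regular stack $\cS'$ whose total value is at most $\Phi(\cS')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fold}, every run created while folding the runs of level less than $j$ has level at most $j$. So (L) applies until that fold is complete, and then (T) is used. This proves (i). The same lemma gives $y+z<2^{j+2}$ and $v(Y)\le(j+2)y$, whence
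\begin{equation}\label{eq:absorb}
v(YZ)\le(j+2)y+(G_j(z)-z)+y+z=G_j(y+z).
\end{equation}
The stack is now settled with $i=j$. This is also true just after the push if there is no run $Y$.

In a settled stack, $\ell(w)\le i+1$, whereas the third run from the top, if any, has level at least $i+1$. Hence (L) does not apply. Suppose that (T) merges $W$ with a run $X$ of level $\ell$. Then $i\le\ell\le\ell(w)$, so Lemma~\ref{lem:G} gives
\[v(XW)\le G_\ell(x)+G_\ell(w)+x+w=G_{\ell+1}(x+w).\]
As $x+w<2^{\ell+1}+2^{i+2}<2^{\ell+3}$, the new stack is settled with $\ell+1$ in place of $i$. This proves (ii). When (T) no longer applies, the stack is regular and $v(W)\le G(w)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eager}]
By Lemma~\ref{lem:round}(iii), each round costs at most $\Phi(\cS')-\Phi(\cS)-z\log z$. Let $Y$ be the sorted array, with the value it receives in the final phase. Summing over the rounds and adding that phase, we find that the merge cost satisfies
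\begin{equation}\label{eq:total}
\mc\le v(Y)-\sum_in_i\log n_i.
\end{equation}
The final phase folds a regular stack: during such a fold, $\ell_h\le\ell_{h-1}$ by Lemma~\ref{lem:fold}, so (L) never applies. Thus $v(Y)\le G(n)+n\le n\log n+(2+\sigma)n$, and the theorem follows from $n\cH=n\log n-\sum_in_i\log n_i$.
\end{proof}

\subsection{The optimal upper bound}\label{sec:deferred}

\begin{theorem}\label{thm:main}
The merge cost of \DSS is at most $n(\cH+2)$.
\end{theorem}

A round may now end with one merge outstanding, so we need a second kind of stack.

\begin{definition}
A stack $\cS$ of height $h\ge2$ is \emph{pending} if
\[\ell_1\le\ell_2,\qquad\ell_2-1>\ell_3>\cdots>\ell_h,\]
and either $R_2$ is original or $r_2<4r_1$. Its \emph{closure} is the regular stack $\oS=(R_1R_2,R_3,\ldots,R_h)$, and its potential is $\Phi(\cS)=\Phi(\oS)-r_1-r_2$. For a regular stack, we put $\oS=\cS$.
\end{definition}

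When a round or the final phase starts from a pending stack, we set $v(R_i)=G(r_i)$ for $i\ge3$, and give $R_1$ and $R_2$ any values for which $v(R_1R_2)=G(r_1+r_2)$. The total value is again $\Phi(\cS)$. We call a stack \emph{sound} if it is regular or pending and its total value is at most its potential.

\begin{lemma}\label{lem:fold2}
If $Y$ is the result of folding a pending stack, then $v(Y)\le G(y)+r_2$.
\end{lemma}

\begin{proof}
If $h=2$, then $v(Y)=G(y)$. Otherwise, let $C$ be the fold of $(R_3,\ldots,R_h)$, and let $p=\ell(r_1+r_2)\ge\ell_3+2$. Lemma~\ref{lem:fold} gives $v(C)\le(p+1)c$, and so
\[v(Y)=G_p(r_1+r_2)+v(C)+2c+r_2\le G_p(y)+r_2\le G(y)+r_2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:two}
Let $Z$ be the run pushed in the current round. If the stack is $(Y,Z)$ and $v(Y)\le G(y)+\min\{y,z\}$, then it is sound.
\end{lemma}

\begin{proof}
Since $Z$ is original, the stack is regular or pending. Let $j=\ell(z)$. If $\ell(y)\ge j$, the potential is $G(y)+G(z)$; in the case of equality, this follows from Lemma~\ref{lem:G}(a). It is then enough to add $v(Y)\le G(y)+z$ and $v(Z)\le G(z)-z$.

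If $\ell(y)<j$, then $v(Y)\le G(y)+y\le(j+2)y$. The computation~\eqref{eq:absorb} shows that $v(Y)+v(Z)\le G(y+z)-y-z$, which is the potential.
\end{proof}

\begin{proposition}\label{pro:sound}
A round of \DSS that starts from a regular or pending stack $\cS$ ends with a sound stack.
\end{proposition}

\begin{proof}
Let $\cS=(R_1,\ldots,R_h)$, which we may assume non-empty, and let the round push a run $Z$ of level $j$. The \emph{eager round} will mean the round of \ESS that pushes $Z$ onto $\oS$. We start with an observation.

\smallskip
\noindent$(\ast)$ \emph{If our round reaches a stack $(X,W)$ that is also, with the same values, a settled stack of the eager round, then it ends there, and this stack is sound.}
\smallskip

Indeed, our round ends because the height is $2$. If $\ell(x)>\ell(w)$, the eager round ends too. Otherwise, $w<2^{i+2}\le4x$, so the stack is pending, and its closure is the last stack of the eager round. Lemma~\ref{lem:round}(iii) concludes in both cases.

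We now distinguish three cases.
\begin{enumerate}
\item \emph{All runs of $\cS$ have level less than $j$.} The stack $(R_2,\ldots,R_h)$ is regular, so its partial folds have level at most $j$. The round therefore folds $\cS$ into a run $Y$, by rules (L) and (B), and ends with $(Y,Z)$. Lemmas~\ref{lem:fold} and~\ref{lem:fold2} give $v(Y)\le G(y)+r$, where $r$ is the length of a run of $\cS$. As $r\le\min\{y,z\}$, Lemma~\ref{lem:two} applies.

\item \emph{$\cS$ is regular and $\ell_1\ge j$.} Our round agrees with the eager round until the height is $2$ or rule (B) is used. If neither happens, Lemma~\ref{lem:round}(iii) applies. If height $2$ is reached without (B), then $(\ast)$ applies.

Suppose that (B) is used. At that moment, the second run has level at least $\ell_1$, so it is not a run of $\cS$. By Lemma~\ref{lem:round}, the stack is $(R_1,Y,Z)$, with $Y$ as in that lemma, and $j\le\ell_1\le\ell(y)\le j$. Since $y\ge2^j$, we have $v(Y)\le(j+2)y\le G_j(y)+2^j$. Therefore
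\[v(R_1Y)\le G_{j+1}(r_1+y)+2^j,\]
and Lemma~\ref{lem:two} applies to the resulting stack $(R_1Y,Z)$.

\item \emph{$\cS$ is pending and $\ell_2\ge j$.} While the height is at least $4$, our round acts as \ESS does on the regular stack $(R_2,\ldots,R_h)$. That stack differs from $\oS$ only in its bottom run, which in both cases has level at least $j$ and so is never merged by (L). Hence, while the height is at least $4$, our round makes the same decisions as the eager round.

Suppose that it ends at such a height, or reaches $(R_1,R_2,W)$ with $\ell(w)\le\ell_2-2$. Then it ends with a pending stack whose closure is the last stack of the eager round, and this stack is sound. Otherwise, it reaches $(R_1,R_2,W)$ with $\ell(w)\ge\ell_2-1$. Rule (B) then produces $(R_1R_2,W)$, and $(\ast)$ applies.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:sound}, inequality~\eqref{eq:total} holds for \DSS too.

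\emph{Assume first that no original run is longer than $8n/9$.} When (B) or (L) is used at height $3$, both merged runs have level at most $\ell_3+1$. Their total length is less than $8r_3$, and hence less than $8n/9$. Within a round, the bottom run is never merged in any other way.

Let $\cS$ be the stack after the last round. If $\cS$ is regular, the final phase folds it, and we have just seen that $r_1\le8n/9$. If $\cS$ is pending, the final phase first folds $(R_3,\ldots,R_h)$, and there are two possibilities. Either it goes on to fold $\cS$, and $r_2\le8n/9$ because $R_2$ is original or $r_2<4r_1$. Or it uses (B), so that $r_1+r_2<8n/9$ and the sorted array gets the same value as the fold of $\oS$.

In each case, Lemma~\ref{lem:fold} or~\ref{lem:fold2} bounds the value of the sorted array by $G(n)+8n/9$. Since $\sigma<1/9$,
\[\mc\le n(\cH+1+\sigma+8/9)\le n(\cH+2).\]

\emph{Assume now that an original run $Z$ has length $z>8n/9$.} The parts of the array before and after $Z$ are both shorter than $n/9$, and all runs inside them have level at most $\ell(z)-3$. When $Z$ is pushed, the stack below it, if non-empty, is folded as in case~1 above. Afterwards, neither $Z$ nor the run below it is merged until the part after $Z$ has become a single run. Rule (B) does not apply during that time, and the presence of $Z$ makes (T) available as soon as two runs lie above it. The part after $Z$ is thus sorted exactly as by \ESS.

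Consider either of the two parts, and let $p>0$ be its length. Applying~\eqref{eq:total} and Lemma~\ref{lem:fold} or~\ref{lem:fold2} to this part alone, we see that the merges inside it cost at most
\[G(p)+p-\sum n_i\log n_i\le p(\log p+2+\sigma)-\sum n_i\log n_i\le\sum n_i\log(n/n_i).\]
Here the sums range over its original runs, and we used $\log(n/p)>3$. The two parts therefore cost at most $n\cH$ together. At most two merges remain, and each costs at most $n$.
\end{proof}

\section{Optimality of the worst-case merge costs}\label{sec:tight}

Theorem~\ref{thm:main} matches two lower bounds from~\cite{Juge}. First, every stable policy pays $2n-2$ on the run lengths $(2,n-4,2)$, for which $n\cH=\cO(\log n)$. The constant $2$ is therefore optimal. Second, no length-$(\infty,2)$-aware policy has merge cost $\cO(n(\cH+1))$, so merging among three runs is necessary.

The next result shows that deferring a merge is a real gain, and not an artefact of the analysis.

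\begin{proposition}
Theorem~\ref{thm:eager} fails if $2+\sigma$ is replaced with a smaller constant.
\end{proposition}

\begin{proof}
Let $j\ge2$ and $t\ge1$. Consider the run lengths $(2,x_1-2,2,x_2-2,\ldots,2,x_{2^t}-2,2)$, where a fraction $\theta$ of the $x_i$ equal $2^{j+1}-1$ and the others equal $2^j+2$. The policy \ESS turns each pair $(2,x_i-2)$ into a run of level $j$, combines these runs along a perfect binary tree, and merges the result with the last run. Every long run thus has depth $t+2$.

As $j\to\infty$, we have $\mc/n\to t+2$ and $\cH\to t+\log(1+\theta)-2\theta/(1+\theta)=t-\gamma(1+\theta)$. For large $t$, we can take $1+\theta$ arbitrarily close to $2\ln2$, where $\gamma$ equals $\sigma$.
\end{proof}

\section{Approximately optimal merge policies}\label{sec:approx}

We now compare policies with $\opt$ rather than with $n\cH$.

\begin{theorem}\label{thm:approx}
As $k\to\infty$, the infimum of those $\varepsilon$ for which an $\varepsilon$-optimal policy exists is
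\begin{enumerate}
\item[(i)] $\Theta(1/\log k)$ among $k$-aware policies, and also among $(\infty,k)$-aware policies;
\item[(ii)] $\Theta(1/k)$ among length-$(\infty,k)$-aware policies.
\end{enumerate}
\end{theorem}

The upper bound in (i) is Jugé's. We prove the two lower bounds first, and then the upper bound in~(ii).

\subsection{Inapproximability bounds}

We identify an array with its sequence of run lengths; any sequence of integers at least $2$ can occur. Our first lemma gives a price for each leaf that is placed at the wrong depth.

\begin{lemma}\label{lem:rigid}
Give each original run a \emph{width} $w_i\in\{2^e:e\in\mathbb Z\}$, in such a way that $w_1+\cdots+w_{i-1}$ is a multiple of $w_i$ for all $i$, and that $K=\sum_iw_i$ is a power of two. Suppose that, for some $\lambda>0$, all the \emph{margins}
\[\mu_i=\min\{n_i-\lambda w_i/2,\ \lambda w_i-n_i\}\]
are non-negative. Put $d_i^*=\log(K/w_i)$, and call the $i$th run \emph{misplaced} in a merge tree if its depth is not $d_i^*$. Then $\opt=\sum_in_id_i^*$, and the cost of any merge tree exceeds $\opt$ by at least the sum of the margins of its misplaced runs.
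\end{lemma}

\begin{proof}
Consecutive intervals of lengths $w_i/K$ partition $[0,1)$ into dyadic intervals, so some merge tree has the depths $d_i^*$. Consider any merge tree, with depths $d_i^*+e_i$. Kraft's equality gives $\sum_iw_i2^{-e_i}=K$, and so the two costs differ by
\[\sum_in_ie_i=\sum_i\bigl(n_ie_i+\lambda w_i(2^{-e_i}-1)\bigr).\]
The $i$th term on the right is convex in $e_i$, vanishes at $0$, and is at least $\mu_i$ at $\pm1$. It is therefore at least $\mu_i$ at every non-zero integer.
\end{proof}

We use two systems of widths. Multiplying a length by $2^s$ multiplies its width and its margin by $2^s$.
\begin{center}
\begin{tabular}{|l|cc|ccc|}
\hline
&\multicolumn{2}{c|}{System I ($\lambda=10/3$)}&\multicolumn{3}{c|}{System II ($\lambda=5$)}\\
\hline
Length&$2$&$3$&$2$&$3$&$5$\\
Width&$1$&$1$&$1/2$&$1$&$2$\\
Margin&$1/3$&$1/3$&$1/2$&$1/2$&$0$\\
\hline
\end{tabular}
\end{center}

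A \emph{triple of scale $2^s$} consists of three consecutive original runs of lengths $2\cdot2^s$, $2\cdot2^s$ and $3\cdot2^s$. It is \emph{sealed} once its last two runs belong to the same run of the stack. From then on, the difference between their depths is fixed. System~I requires this difference to be $0$, and system~II requires it to be $1$. This gives the following principle.

\smallskip
\noindent$(\dagger)$ \emph{Let two arrays satisfy the hypotheses of Lemma~\ref{lem:rigid}, one with each system. Suppose that a policy has the same execution on both until more than $m/2$ triples of scale $2^s$ are sealed. Then, on one of the arrays, it misplaces more than $m/4$ runs of these triples, and so pays more than $\opt+m2^s/12$.}
\smallskip

A policy could try to avoid this loss by leaving many runs on the stack. The second lemma shows that a high stack is expensive to clear.

\begin{lemma}\label{lem:words}
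Let $(R_1,\ldots,R_h)$ be a stack occurring in an execution that merges only among the top $k$ runs. There are binary words $u_1<\cdots<u_h$, in lexicographic order, such that none is a prefix of another, each has at most $k-1$ zeros, and $|u_i|$ is at most the depth of $R_i$ in the merge tree.
\end{lemma}

\begin{proof}
Keep only those later merges in which both operands contain one of $R_1,\ldots,R_h$. They form a binary tree with leaves $R_1,\ldots,R_h$. Let $u_i$ describe the path from its root to $R_i$, with $0$ for left and $1$ for right. Only the bound on the number of zeros needs a proof.

Suppose that $u_i$ has $t\ge1$ zeros. Each corresponds to a merge that removes a boundary between $R_a$ and $R_{a+1}$, for some $a$ with $i\le a<h$. Just before the earliest of these merges, all $t$ boundaries are still present, so at least $t$ runs lie above the run containing $R_i$. That run is about to be merged, and hence $t\le k-1$.
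\end{proof}

The next proof ends with a compactness argument, which extends the use of König's lemma made in~\cite{Juge} for $k=2$. The arrays it produces may be extremely long.

\begin{proposition}\label{pro:low1}
For $k\ge3$, no $(\infty,k)$-aware policy is $\varepsilon$-optimal with $\varepsilon=1/(480(\log k+6))$.
\end{proposition}

\begin{proof}
Let $m$ be the power of two with $2k\le m<4k$. \emph{Stage} $0$ consists of $2m$ triples of scale $1$, and stage $s\ge1$ of $m$ triples of scale $2^s$. Let $\bA_N$ consist of the stages $0,\ldots,N$, and let $\bA'_N$ be $\bA_N$ followed by $2m$ runs of length $3\cdot2^N$. These arrays have lengths $14m2^N$ and $20m2^N$.

The stages $0,\ldots,s$ have total width $6m2^s$ in system~I and $4m2^s$ in system~II. Hence Lemma~\ref{lem:rigid} applies to $\bA'_N$ with system~I and $K=8m2^N$, and to $\bA_N$ with system~II and $K=4m2^N$. The depths it prescribes are at most $\log(8m)+N-s$ in stage $s$, and equal $\log(8m)$ for the additional runs. For both arrays, it follows that
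\begin{equation}\label{eq:opt}
\opt\le20m2^N\log(8m)+\sum_{s=0}^{N-1}14m2^s\le M2^N,\qquad\text{where }M=20m(\log k+6).
\end{equation}

Suppose that an $\varepsilon$-optimal $(\infty,k)$-aware policy exists, and run it on the infinite sequence of all stages. Up to the push of the last run of stage $N$, this execution coincides with those on $\bA_N$ and $\bA'_N$. Let \emph{period} $s$ start just after the last run of stage $s$ is pushed, and end just before the last run of stage $s+1$ is pushed.

We claim that, throughout period $s$, stage $s$ meets more than $k$ runs of the stack. Otherwise, at some moment of that period, at least $m-k+1>m/2$ of its triples are sealed. With $N=s+1$, principle $(\dagger)$ then gives an excess cost greater than $m2^N/24=\varepsilon M2^N\ge\varepsilon\,\opt$ on $\bA_N$ or on $\bA'_N$. This proves the claim.

In particular, at the end of period $s$, some run $Q_s$ of the stack lies entirely within stage $s$, and $q_s\ge2^s$. By the claim, more than $k$ runs lie above $Q_s$ throughout all later periods, so $Q_s$ is not merged during them. When the last run of $\bA_N$ is pushed, the stack therefore contains $Q_0,\ldots,Q_{N-1}$.

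By~\eqref{eq:opt}, the policy pays at most $2M2^N$ on $\bA_N$. So $Q_{N-i}$ has depth at most $2M2^i$. Lemma~\ref{lem:words} now gives words $u_1>u_2>\cdots>u_N$, none a prefix of another, each with at most $k-1$ zeros, and with $|u_i|\le2M2^i$. Such sequences exist for every $N$, and there are finitely many choices for each $u_i$, independently of $N$. By König's lemma, there is an infinite sequence with the same properties.

Map each word to the increasing list of the positions of its zeros, padded with $\infty$ to length $k-1$. At the first position where $u_i$ and $u_{i+1}$ differ, it is $u_{i+1}$ that has a zero. The lists therefore decrease strictly in lexicographic order. This is impossible, because $(\mathbb N\cup\{\infty\})^{k-1}$ is well ordered.
\end{proof}

A policy that knows $n$ can tell $\bA_N$ from $\bA'_N$. Against such a policy, we use two arrays of the same length.

\begin{proposition}\label{pro:low2}
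For $k\ge3$, no length-$(\infty,k)$-aware policy is $\varepsilon$-optimal with $\varepsilon=1/(792(k+5))$.
\end{proposition}

\begin{proof}
Let $d=3k+15$ and $m=2^{d-4}$. Both arrays begin with $m$ triples of scale $1$. The first continues with $5m$ runs of length $3$, and the second with $3m$ runs of length $5$. Both have length $22m$. Lemma~\ref{lem:rigid} applies to them with systems I and II respectively, and with $K=8m$. All prescribed depths are at most $d$, so $\opt\le22md$ and $\varepsilon\,\opt\le m/12$.

The two executions coincide until the first run after the triples is pushed. Let $h$ be the height of the stack just before that push. If $h\le m/2$, more than $m/2$ triples are sealed, and $(\dagger)$ concludes.

Otherwise, consider either execution and the $h>m/2$ words of Lemma~\ref{lem:words}. Those of length at most $d$ remain distinct when padded with ones to length $d$. Their number is thus at most
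\[\sum_{i=0}^{k-1}\binom di\le2^{k-1}\sum_{i=0}^d\binom di2^{-i}=2^{k-1}(3/2)^d\le2^{k-1+2d/3}=m/4.\]
Hence more than $m/4$ runs of the stack have depth greater than $d$. Each contains a misplaced original run of margin at least $1/3$, so the excess cost is again greater than $m/12$.
\end{proof}

\subsection{Approximability bounds}

As in Jugé's \textsf{$\kappa$-stack ShiversSort}, we merge short runs by a local policy and finish with an optimal tree. Knowing $n$ lets us choose an exponentially smaller threshold for being short.

\begin{proposition}\label{pro:up}
Let $k\ge5$ and $q=\lfloor(k-3)/2\rfloor$. Some length-$(\infty,k)$-aware policy is $(4/q)$-optimal.
\end{proposition}

\begin{proof}
Call an original run \emph{short} if its length is less than $t=n/2^q$, and \emph{long} otherwise. Cut the array into \emph{blocks} from left to right. A long run is a block by itself. A block of short runs ends when its length reaches or exceeds $t$, when a long run follows, or when the array ends. Any two consecutive blocks then have total length at least $t$.

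The policy sorts each block of short runs with \DSS and leaves the result on the stack. If it learns that a block has ended only by pushing a long run, it performs the final phase of that block just below this run, within the top four. Once all blocks are sorted, it follows an optimal merge tree $\mathcal T$ for the sequence of blocks, always completing a right subtree before its left sibling.

We first check that this last step stays within the top $k$ runs. Let $U$ be an internal node of $\mathcal T$ with sibling $V$ and uncle $X$. The three merges that create $U$, its parent and its grandparent cost $3u+2v+x$. Arranging the same four subtrees in a balanced way would cost $2(u+v+x)$, so $u\le x$; this exchange is also used in~\cite{Juge}. Thus $U$ is at most half as long as its grandparent. Every internal node has length at least $t$, so its depth $e$ satisfies $\lfloor e/2\rfloor\le q$. When its children are merged, at most $e$ runs lie above them, and $e+2\le2q+3\le k$.

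To bound the cost, take an optimal merge tree for the original runs, with depths $d_i$. It assigns to these runs consecutive dyadic intervals of lengths $2^{-d_i}$. The intervals of a block $B$ of short runs form an interval of some length $\omega_B$. As in the construction of Gilbert and Moore~\cite{GM}, choose inside it a dyadic interval of length at least $\omega_B/4$. Together with the intervals of the long runs, the chosen intervals define an alphabetic prefix code for the blocks. Hence $\mathcal T$ costs at most
\[\sum_{i\text{ long}}n_id_i+\sum_Bb\,(2-\log\omega_B).\]
By Theorem~\ref{thm:main} and Gibbs' inequality, sorting $B$ costs at most
\[2b+\sum_{i\in B}n_i\log\frac b{n_i}\le2b+\sum_{i\in B}n_i\log\frac{\omega_B}{2^{-d_i}}=b\,(2+\log\omega_B)+\sum_{i\in B}n_id_i.\]
The total cost is therefore at most $\opt+4n^\star$, where $n^\star$ is the total length of the short runs. Finally, $\opt\ge n\cH\ge qn^\star$.
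\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Jugé~\cite[Section~5.2]{Juge} proves that, for every $k\ge8$, some $k$-aware policy is $\varepsilon$-optimal with $\varepsilon=(\Delta+7)/\log((k-3)/4)$. Every $k$-aware policy is $(\infty,k)$-aware, so this result and Proposition~\ref{pro:low1} give~(i). Propositions~\ref{pro:low2} and~\ref{pro:up} give~(ii).
\end{proof}

\section{Implementation details}

The stack of \DSS needs to store only the end points of its runs. Before each push, it is regular or pending, so $\ell_2,\ldots,\ell_h$ are distinct integers between $0$ and $\lfloor\log n\rfloor$. Its height therefore never exceeds $\lfloor\log n\rfloor+3$.

Levels need not be computed. As observed in~\cite{Juge}, $\ell(x)\le\ell(y)$ holds exactly when $y>(x\ \mathbf{and}\ (\mathbf{not}\ y))$, with bitwise operations. Since $\ell(y)+1=\ell(2y)$, this covers every comparison of levels in Algorithm~1. There are $\rho$ pushes and $\rho-1$ merges, so the decisions of the policy take $\cO(\rho)$ word operations in total.

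\end{document}
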